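# Sharp conditions for the pointwise local limit theorem among random conductances on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the probability that a random walk among stationary ergodic conductances occupies a given site has, almost surely, its Gaussian asymptotics. Derrien showed that on $\mathbb Z$ it suffices that the conductances and their inverses be integrable. We prove that this remains true in dimensions 2 and 3, and in no higher dimension. For $d\ge5$, the threshold for moments of orders $p$ and $-q$ is $\frac1p+\frac{d-4}{(d-2)q}=\frac4d$. For bounded i.i.d. conductances we give a necessary and sufficient condition in every dimension, which identifies the critical exponent for anomalous decay of the return probability. The main tool is an ergodic maximal inequality in which balls are replaced by level sets of the Green function.

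*MSC:* 60K37; 60J10; 60J27.

*Keywords:* random conductances; local limit theorem; anomalous heat kernel decay; Nash inequalities; Green function; maximal ergodic theorem.

## 1. The model and the main results

A random walk among random conductances can obey the central limit theorem and yet return to its starting point far more often than the Gaussian density predicts. The local limit theorem, which excludes this, has two forms:

- the *uniform* form compares the transition probabilities with the Gaussian density simultaneously at all sites within distance $O(\sqrt t)$;
- the *pointwise* form gives their asymptotics at a fixed site, and in particular those of the return probability.

One deep trap anywhere in the diffusive window destroys the first form. The second is more robust.

On $\mathbb Z$, Derrien [D] proved the pointwise form for stationary ergodic conductances that are integrable together with their inverses. For $d\ge2$, the known results go through the uniform form. We mention [BH] for the percolation cluster and [ADS2] for ergodic conductances with moments of orders $p$ and $-q$, where $1/p+1/q<2/d$. That threshold is sharp for the uniform form. For other speed measures see [AT] and [BS2]; the latter treats the variable speed walk when $p>1$, $q>d/2$ and $1/p+1/q<2/(d-1)$. Upper bounds through anchored Nash inequalities are given in [MO] and [ACSY].

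For bounded i.i.d. conductances, the return probability is $O(n^{-d/2})$ when $d=2,3$ [BBHK], but it can be larger when $d\ge5$ [BBHK] and when $d=4$ [BB]; see also [BLRV]. Laws with a lower tail $s^\gamma$ have been studied since [FM]. The uniform theorem holds at constant speed for $\gamma>d/(8d-4)$ [BKM], and the decay is anomalous for $d\ge5$ and small $\gamma$ [Bo1, Bo3]. The critical value of $\gamma$ is asked for in [Bo2].

In this article we find the range of validity of the pointwise form. It is much larger than that of the uniform form.

We now describe the model. Let $d\ge2$, and let $(T_x)_{x\in\mathbb Z^d}$ be an ergodic measure preserving action on $(\Omega,\mathcal F,\mathbb P)$. A field of the form $F(x)=F\circ T_x$ is called *stationary*. The conductances $c(x,x+e_i)=c(x+e_i,x)\in(0,\infty)$ are stationary fields. We put $\bar c(x)=\sum_{y\sim x}c(x,y)$ and always assume that $\mathbb E\bar c<\infty$.

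In a fixed environment, $(S_n)$ is the Markov chain with transition probabilities $P(x,y)=c(x,y)/\bar c(x)$. We also consider the process $(X_t)$ with generator
$$\mathcal Lg(x)=\frac1{\theta(x)}\sum_{y\sim x}c(x,y)\,(g(y)-g(x)),$$
where $\theta=\bar c$ (*constant speed*) or $\theta=1$ (*variable speed*). Their law from $x$ is $P_x$, and the heat kernel is
$$h_t(x)=P_0[X_t=x]/\theta(x).$$

Let $\Sigma$ be the matrix of Theorem 1.4 below, and let $k_t$ be the density of $\mathcal N(0,t\Sigma)$ divided by $\mathbb E\theta$. We say that *the local limit theorem holds* if, almost surely,
$$\lim_{t\to\infty}t^{d/2}h_t(x)=k_1(0)\quad\text{for every }x\in\mathbb Z^d,\tag{1}$$
$$\lim_{t\to\infty}t^{d/2}\sum_y\theta(y)\,(h_t(y)-k_t(y))^2=0.\tag{2}$$
For $\theta=\bar c$ this gives, at every even site $x$,
$$\lim_{n\to\infty}(2n)^{d/2}\,\frac{P_0[S_{2n}=x]}{\bar c(x)}=\frac{2}{\mathbb E\bar c\,(2\pi)^{d/2}\sqrt{\det\Sigma}}.\tag{3}$$
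The negative results and the exponents below also pass to $(S_n)$ (Lemma 2.4).

**Theorem 1.1.** Let $d=2$ or $3$. If $\bar c$ and $1/c$ are integrable, the local limit theorem holds at both speeds.

For $d\ge4$ and $p,q\in[1,\infty]$, put
$$\Delta=\frac4d-\frac1p-\frac{d-4}{(d-2)\,q},\qquad q_d=\frac{d(d-4)}{4(d-2)}.$$
At variable speed we take $p=\infty$, so that $\Delta\ge0$ means $q\ge q_d$.

**Theorem 1.2.** Let $d\ge4$.

(1) Suppose that $\Delta>0$, or that $\Delta=0$, $d\ge5$ and $q>1$. If $\theta\in L^p$ and $1/c\in L^q$, the local limit theorem holds.

(2) Suppose that $\Delta<0$, or that $\Delta=0$ and $d=4$. There is a stationary ergodic environment with $c\in L^p$ and $1/c\in L^q$ in which $\limsup_t t^{d/2}h_t(0)=\infty$ almost surely.

For independent conductances there is an exact criterion. Put $N=4d-2$ at constant speed and $N=2d$ at variable speed.

**Theorem 1.3.** Let the conductances be i.i.d. in $(0,1]$, and let $\zeta$ be the maximum of $N$ of them.

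(1) If $d=2$ or $3$, the local limit theorem always holds.

(2) If $d=4$, it holds if and only if $\mathbb P[s<\zeta\le2s]\,\log(1/s)\to0$ as $s\to0$.

(3) If $d\ge5$, it holds if and only if $\mathbb E\,\zeta^{-q_d}<\infty$. Otherwise $\limsup_t t^{d/2}h_t(0)=\infty$ almost surely.

(4) If $d\ge5$ and $s^{-\gamma}\,\mathbb P[c\le s]$ has a limit in $(0,\infty)$ as $s\to0$, then almost surely
$$\lim_{t\to\infty}\frac{\log h_t(0)}{\log t}=-\min\Big\{\frac d2,\ 2+\frac{2(d-2)}dN\gamma\Big\}.$$

*Remarks*

- First moments thus suffice for $(S_n)$ exactly when $d\le3$. For the variable speed walk they suffice exactly when $d\le6$.
- Theorem 1.2 leaves two cases undecided, both at constant speed: $(d,p,q)=(5,\frac{15}7,1)$ and $(6,6,1)$.
- For $(S_n)$ and $d\ge5$, the critical tail exponent is $\gamma_c=\dfrac{d(d-4)}{8(d-2)(2d-1)}$. The local limit theorem fails at $\gamma_c$.
- The thresholds have a simple meaning. A trap of mass $m$ and escape time $t$, placed at $x$, adds about $m\,t^{-2}|x|^{4-2d}$ to $h_t(0)$.
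- As in [D], we combine an inequality of Nash type with the monotonicity of the return probability. Watching the walk on a good set, and bounding returns by the square of the Green function, come from the i.i.d. theory [BBHK, BLRV, BP, M]. Weighting a Sobolev inequality by a maximal function is an idea of Ba and Mathieu [BM]. The main new ingredients are Theorem 3.2 and Proposition 3.4.

The quenched invariance principles of [ADS1, BS1] do not cover our moment assumptions. We use only the following known facts.

**Theorem 1.4** ([Bi, ADS1, BS1] for ergodic conductances; [BP, M, ABDH] for i.i.d. ones). Suppose that $\bar c$ and $1/c$ are integrable, or that the conductances are i.i.d. in $(0,1]$. There are a deterministic positive definite matrix $\Sigma$ and a random map $\chi:\mathbb Z^d\to\mathbb R^d$ such that, almost surely:

- under $P_0$, $(X_t+\chi(X_t))/\sqrt t$ converges in law to $\mathcal N(0,\Sigma)$;
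- for every $\varepsilon>0$, $\#\{|x|\le L:|\chi(x)|>\varepsilon L\}=o(L^d)$.

In the i.i.d. case one may take $\chi=0$. If in that case $d\ge3$, then $(1+|x|)^{d-2}\int_0^\infty h_t(x)\,dt$ is almost surely bounded above and away from zero.

*Further remarks and notation*

- We write $|x|$ for the supremum norm, $\langle x\rangle=1+|x|$, $B(x,L)=\{y:|y-x|\le L\}$ and $\nabla g(x)=(g(x+e_i)-g(x))_i$. For a set $D$, $\theta(D)=\sum_{x\in D}\theta(x)$.
- Constants $C$ may depend on the environment unless they are called deterministic.
- We put $(f,g)=\sum\theta fg$, $\|g\|^2=(g,g)$ and $\mathcal E(g)=\sum_{\{x,y\}}c(x,y)(g(x)-g(y))^2$.
- $\mathcal D$ is the space of pointwise limits of $\mathcal E$-Cauchy sequences of finitely supported functions. It contains $h_t$ and is stable under truncation. For $g\ge0$ and $s>0$ let $g^{[s]}=\min\{(g-s)_+,s\}$. Then
$$\sum_{i\in\mathbb Z}\mathcal E\big(g^{[2^is]}\big)\le\mathcal E(g).\tag{4}$$
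- In the transient case, $G(x,y)=\sum_nP_x[S_n=y]/\bar c(y)$ is symmetric, and $G(x):=G(0,x)=\int_0^\infty h_t(x)\,dt$ at either speed. Moreover $G(x,\cdot)\in\mathcal D$, and $\mathcal E(g,G(x,\cdot))=g(x)$ for $g\in\mathcal D$.
- The environment seen from $S_n$ is a stationary ergodic Markov chain under $\bar c\,d\mathbb P/\mathbb E\bar c$ (see [Bi]). Consequently $X$ does not explode, and the environment seen from $X_t$ preserves $\theta\,d\mathbb P$. For the ergodic theorems of Wiener and Hopf and for Kac's formula, see [K].

*Plan of the article.* Section 2 contains the deterministic facts about the heat kernel. In Section 3 we prove the maximal inequality and deduce an inequality of Nash type. Section 4 turns it into the local limit theorem. The counterexamples are built in Section 5, and independent conductances are treated in Section 6.

## 2. On the heat kernel in a fixed environment

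By the spectral theorem, there is a measure $\nu$ on $[0,\infty)$ such that
$$u(t):=\|h_t\|^2=h_{2t}(0)=\int e^{-2t\lambda}\,d\nu(\lambda).$$
Hence $u$ decreases, and
$$\mathcal E(h_t)=\int\lambda e^{-2t\lambda}\,d\nu\le u(t/2)/t.\tag{5}$$

We work mostly with the average $f_t=\frac1t\int_t^{2t}h_s\,ds$, because it is dominated by the Green function.

**Lemma 2.1.** We have $\sum\theta f_t=1$, $\|f_t\|^2\ge u(2t)$ and $\mathcal E(f_t)\le u(t)/t$. In the transient case, $f_t\le G/t$.

*Proof.* The first and last claims are immediate. For the other two, use $(h_s,h_{s'})=h_{s+s'}(0)$, the monotonicity of $s\mapsto h_s(0)$, and $\mathcal E(f_t)=t^{-1}(f_t,h_t-h_{2t})$. •

Our goal will be the following property.

**(N)** For every $\varepsilon>0$ there is $K$ such that, for all large $t$,
$$\|(f_t-Kt^{-d/2})_+\|^2\le\varepsilon\,\big(u(t)+t^{-d/2}\big).$$

**Lemma 2.2.** Let $0<a\le d/2$. Suppose that for every $\varepsilon>0$ there is $K$ with $\|(f_t-Kt^{-d/2})_+\|^2\le\varepsilon u(t)+O(t^{-a})$. Then $u(t)=O(t^{-a})$.

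*Proof.* Splitting $f_t$ at height $Kt^{-d/2}$ gives
$$u(2t)\le\|f_t\|^2\le2Kt^{-d/2}+2\varepsilon u(t)+O(t^{-a}).$$
Choose $\varepsilon$ with $2^{1+a}\varepsilon<1$ and iterate. •

For lower bounds, fix $A\ge1$. A *$t$-trap* is a finite set $D$ together with a site $z\notin D$ such that
$$\sum_{y\notin D}c(x,y)\le\frac{A\,\theta(x)}t\quad(x\in D),\qquad c(z,D):=\sum_{x\in D}c(z,x)\ge\frac{\theta(D)}{At}.$$

**Lemma 2.3.** Suppose the walk is transient. Let $(D_i,z_i)$ be finitely many $t$-traps with disjoint sets $D_i$ and $\theta(D_i)\ge m$. Put $\Gamma=\max_i\sum_jG(z_i,z_j)$. Then
$$\sum_iG(z_i)^2\le\frac{2A^2e^{2A}t^2}{m}\sum_i\sum_{x\in D_i}\theta(x)h_t(x)^2+2\Gamma\int_{2t}^\infty h_s(0)\,ds.$$

*Proof.* Write $G=G'+G''$ with $G'=\int_0^th_s\,ds$. For one trap, the heat equation gives
$$\frac d{ds}P_0[X_s\in D]\ge c(z,D)h_s(z)-\frac AtP_0[X_s\in D].$$
Thus $P_0[X_t\in D]\ge e^{-A}\theta(D)G'(z)/(At)$. By Cauchy–Schwarz,
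$$\sum_D\theta h_t^2\ge e^{-2A}\theta(D)\,G'(z)^2/(At)^2.$$

For real numbers $a_i$ we have
$$\Big(\sum_ia_iG''(z_i)\Big)^2\le\mathcal E(G'')\sum_{i,j}a_ia_jG(z_i,z_j)\le\Gamma\,\mathcal E(G'')\sum_ia_i^2.$$
Hence $\sum_iG''(z_i)^2\le\Gamma\mathcal E(G'')$. Finally, $\mathcal E(G'')=\int\lambda^{-1}e^{-2t\lambda}d\nu=\int_{2t}^\infty h_s(0)\,ds$. •

**Lemma 2.4.** Let $\theta=\bar c$ and $a>0$, and let $g$ be supported on finitely many even sites. The upper and lower limits of $(2n)^a(g,P^{2n}g)$ are twice those of $t^a(g,e^{t\mathcal L}g)$.

*Proof.* The sequence $(g,P^{2n}g)=\|P^ng\|^2$ decreases. By parity,
$$(g,e^{t\mathcal L}g)=\sum_ne^{-t}\frac{t^{2n}}{(2n)!}(g,P^{2n}g).$$
The total weight tends to $1/2$, and the weight of $\{|2n-t|>\delta t\}$ is exponentially small. Compare with the terms at $2n\approx(1\pm\delta)t$, and let $\delta\to0$. •

By polarization, (1) for all shifts of the environment implies (3).

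## 3. Level sets of the Green function and an inequality of Nash type

To treat the three theorems together, we introduce a comparison hypothesis.

**(H)** There are a finite-to-one map $\pi:\mathbb Z^d\to\mathbb Z^d$ and a field $r>0$ such that $\pi(x)-x$ and $r(x)$ are stationary, $\mathbb Er<\infty$, $\mathbb P[\pi(0)=0]>0$, and for every $g$
$$\sum_x\frac{|\nabla(g\circ\pi)(x)|^2}{r(x)}\le\mathcal E(g),\qquad\sum_x\frac{g(\pi(x))^2}{r(x)}\le\|g\|^2.\tag{6}$$

If $1/c$ is integrable, (H) holds with $\pi$ the identity and
$$r(x)=1/\theta(x)+\max_i1/c(x,x+e_i).$$
We verify (H) for i.i.d. conductances in Section 6. It is assumed throughout this section. The second inequality in (6) is needed only when $d=2$.

Let $M$ be the centred Hardy–Littlewood maximal operator on $\mathbb Z^d$. The stationary field $\rho=Mr$ is finite almost surely. Put $\mathcal C=\{x:\pi(x)=x\}$ and, for $d\ge3$, $\beta=d/(d-2)$.

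**Lemma 3.1.** Let $d\ge3$. There is $C=C(d)$ such that, for all $g\in\mathcal D$ and $R,s>0$,
$$\#\{x\in\mathcal C:\rho(x)\le R,\ |g(x)|\ge s\}\le C\big(R\,\mathcal E(g)/s^2\big)^\beta.$$

*Proof.* We use Hedberg's argument [He]. By approximation we may assume that $g$, and hence $\tilde g=g\circ\pi$, has finite support. Put $e=|\nabla\tilde g|^2/r$, so that $\sum e\le\mathcal E(g)$.

The gradient bound for the Green function of the simple random walk gives
$$|\tilde g(x)|\le C\sum_y\frac{|\nabla\tilde g(y)|}{\langle x-y\rangle^{d-1}}\le C\sum_{n=1,2,4,\dots}n^{1-d}\sum_{B(x,n)}|\nabla\tilde g|.$$
If $\rho(x)\le R$, Cauchy–Schwarz bounds the right side by
$$CR^{1/2}\sum_{n=1,2,4,\dots}\min\big\{n\,Me(x)^{1/2},\ n^{1-d/2}\mathcal E(g)^{1/2}\big\}\le CR^{1/2}Me(x)^{\frac12-\frac1d}\mathcal E(g)^{\frac1d}.$$
The result follows from $\#\{Me\ge\lambda\}\le C\mathcal E(g)/\lambda$. •

In particular the walk is transient. Taking $g=G(z,\cdot)$ and $s=G(z,z)$ gives
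$$G(z,z)\le C\rho(z)\qquad(z\in\mathcal C).\tag{7}$$

Fix $R$ so large that the stationary set
$$\mathcal G=\{x\in\mathcal C:\rho(x)\le R,\ 1/R\le\bar c(x)\le R\}$$
contains $0$ with positive probability.

Under our assumptions no bound $G(x)\le C\langle x\rangle^{2-d}$ is available. The next theorem says that, for ergodic sums, the set $\{G>L^{2-d}\}$ is nevertheless no worse than a ball of radius $L$. For a stationary field $F\ge0$, put
$$F^*=\sup_{s>0}\ s^\beta\sum_{x:\,G(x)>s}F(x).$$

**Theorem 3.2.** Let $d\ge3$. There is a deterministic $C$ such that, for all stationary $F\ge0$ and all $\lambda>0$,
$$\mathbb P[0\in\mathcal G,\ F^*>\lambda]\le C\,\mathbb EF/\lambda.$$

*Proof.* The constants in this proof depend only on $d$ and $R$. Apply Lemma 3.1 to the truncations $|g|^{[2^i]}$ and sum, using (4). This gives
$$\Big(\sum_{x\in\mathcal G}\bar c(x)|g(x)|^{2\beta}\Big)^{1/\beta}\le C\mathcal E(g).\tag{8}$$

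By ergodicity, $(S_n)$ visits $\mathcal G$ infinitely often from every starting point. Let $n_0<n_1<\cdots$ be the times of these visits, and put $Y_j=S_{n_j}$. The chain $Y$ is reversible for $\bar c$ on $\mathcal G$. Its Dirichlet form at a finitely supported function is the infimum of $\mathcal E$ over the finitely supported extensions of that function to $\mathbb Z^d$. So (8) is a $d$-dimensional Sobolev inequality for $Y$. The theorem of Varopoulos [V] (see also [CKS]) gives
$$P_y[Y_j=x]/\bar c(x)\le C(1+j)^{-d/2}\qquad(x,y\in\mathcal G).$$

Suppose that $0\in\mathcal G$. The Markov property at time $n_k$ gives
$$G(x)=G_k(x)+E_0\,G(Y_k,x),\qquad G_k(x)=\frac1{\bar c(x)}E_0\sum_{n<n_k}\mathbf 1_{\{S_n=x\}}.$$
For $x\in\mathcal G$, the last term equals $\sum_{j\ge k}P_0[Y_j=x]/\bar c(x)$, which is at most $C_1(1+k)^{1-d/2}$. The same bound holds for every $x\in\mathbb Z^d$, because $G(y,x)=E_xG(y,Y_0)$ when $y\in\mathcal G$.

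Given $s$, let $k\ge0$ be the least integer with $C_1(1+k)^{1-d/2}\le s/2$. Then $k\le Cs^{-2/(d-2)}$ and $\{G>s\}\subset\{G_k>s/2\}$. Therefore
$$F^*\le C\sup_{k\ge1}\frac1k\sum_xF(x)G_k(x)=C\sup_{k\ge1}\frac1k\sum_{j<k}E_0\,\tilde F(Y_j),\tag{9}$$
where $\tilde F(y)=E_y\sum_{n<n_1}(F/\bar c)(S_n)$ for $y\in\mathcal G$.

The environment seen from $Y_j$ preserves $\bar c\,\mathbf 1_{\{0\in\mathcal G\}}d\mathbb P$. By Kac's formula, $\mathbb E[\bar c\tilde F;\,0\in\mathcal G]=\mathbb EF$. Hopf's maximal inequality, applied to the right side of (9), ends the proof. •

**Corollary 3.3.** Let $d\ge3$, and let $F_j\ge0$ be stationary with $\sum_j\mathbb EF_j<\infty$. For every $\kappa>1$, $\sum_j(F_j^*)^\kappa<\infty$ almost surely. In particular $\theta^*<\infty$.

*Proof.* By Theorem 3.2, each $F_j^*$ is finite on $\{0\in\mathcal G\}$, and
$$\mathbb E[\min(1,F_j^*)^\kappa;\,0\in\mathcal G]\le C_\kappa\mathbb EF_j.$$
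This proves the claim on that event. In general, pick $y\in\mathcal G$, apply this case to the environment shifted by $y$, and use $G(y,\cdot)\ge P_y[S\text{ hits }0]\,G(0,\cdot)$. •

**Proposition 3.4.** Property (N) holds almost surely in each of the following cases:

(a) $d=2$ or $3$, and (H) holds;

(b) the assumptions of Theorem 1.2(1) hold.

*Proof.* *The case $d=3$.* Since $f_t\le G/t$, we have $\theta(\{f_t>s\})\le\theta^*(ts)^{-3}$. Hence
$$\|(f_t-Kt^{-3/2})_+\|^2\le\int_{Kt^{-3/2}}^\infty2s\,\theta^*(ts)^{-3}\,ds=\frac{2\theta^*}K\,t^{-3/2}.$$

*The case $d=2$.* Stack copies of the environment to fill $\mathbb Z^3$. Give the vertical edges above $x$ the conductance $\theta(x)$, and the sites above $x$ the mass $\theta(x)$. This environment is stationary, ergodic and integrable. By the two inequalities in (6), it satisfies the first of them with the map $(x,z)\mapsto(\pi(x),z)$.

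The associated process consists of $X$ and an independent simple random walk on $\mathbb Z$. So for $t\ge1$ and $|z|\le\sqrt t$, its Green function at $(x,z)$ is at least $C^{-1}\sqrt t\,f_t(x)$. Corollary 3.3 yields
$$\sqrt t\ \theta(\{f_t>s\})\le C(\sqrt t\,s)^{-3}.$$
Integrating as before gives $\|(f_t-K/t)_+\|^2\le C/(Kt)$.

*Case (b).* Here $\mathcal C=\mathbb Z^d$ and $r\in L^q$. If $q>1$, then $\rho\in L^q$ by Wiener's maximal inequality. If $q=1$, then $\rho$ has all moments of order less than $1$, and $\Delta>0$. In that case we decrease $q$ slightly, keeping $\Delta>0$.

Let $F=1+\theta^p+\rho^q$, omitting any term with an infinite exponent. Then $F$ is integrable, $\theta\le CF^{1/p}$ and $\rho\le CF^{1/q}$. For $i,j\ge0$ put
$$F_j=F\,\mathbf 1_{\{2^j\le F<2^{j+1}\}},\qquad s_i=2^it^{-d/2},\qquad\mathcal E_i=t^{1+d/2}\,\mathcal E\big(f_t^{[s_i]}\big),$$
$$V_{ij}=t^{-d/2}\,\#\{x:F_j(x)>0,\ f_t(x)>s_{i+1}\}.$$
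By (4) and Lemma 2.1, $\sum_i\mathcal E_i\le t^{d/2}u(t)$. Also
$$t^{d/2}\|(f_t-s_{I+1})_+\|^2\le C\sum_{i\ge I}\sum_{j\ge0}4^i\,2^{j/p}\,V_{ij}.\tag{10}$$

We have two bounds on $V_{ij}$. The first is Lemma 3.1 for $f_t^{[s_i]}$. The second follows from $f_t\le G/t$ and the definition of $F_j^*$:
$$V_{ij}\le C\big(2^{j/q}4^{-i}\mathcal E_i\big)^\beta,\qquad V_{ij}\le2^{-j-i\beta}F_j^*.$$

Put $a_0=\frac{d-4}{d-2}=2-\beta$ and $b=\frac1q+\frac1\beta$, so that $\Delta=1-\frac1p-a_0b$. For $a\in(0,1)$, the geometric mean of the two bounds with weights $a/\beta$ and $1-a/\beta$ gives
$$4^i\,2^{j/p}\,V_{ij}\le C\,\mathcal E_i^{\,a}\,(F_j^*)^{1-a/\beta}\ 2^{-j\Delta+(a-a_0)(jb-i)}.$$

Fix a small $\delta>0$, and choose $a$ as follows.

- If $\Delta>0$, require $2\delta b\le\Delta$ and take $a=a_0+\delta$.
- If $\Delta=0$, then $d\ge5$ and $a_0>0$. Take $a=a_0+\delta$ when $i\ge jb$, and $a=a_0-\delta$ otherwise.

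In all cases the power of $2$ is at most $2^{-\delta|i-jb|}$. By Young's inequality,
$$\mathcal E_i^{\,a}(F_j^*)^{1-a/\beta}\le\varepsilon\mathcal E_i+C_\varepsilon(F_j^*)^{\kappa(a)},\qquad\kappa(a)=\frac{1-a/\beta}{1-a}>1.$$

Let $y_j$ be the sum of $(F_j^*)^{\kappa(a)}$ over the one or two values of $a$ used. By Corollary 3.3, $\sum_jy_j<\infty$. The right side of (10) is at most
$$C\varepsilon\,t^{d/2}u(t)+C_\varepsilon\sum_jy_j\sum_{i\ge I}2^{-\delta|i-jb|}.$$
The last term does not depend on $t$, and it tends to $0$ as $I\to\infty$ by dominated convergence. •

*Remark.* For $d\ge4$, Lemma 2.1 gives $u(2t)\le t^{-2}+t^{-2}\sum_{G>1/t}\theta G^2$. Since $G$ is bounded and $\theta^*<\infty$, we get $h_t(0)=O(t^{-2}\log t)$ for $d=4$ and $h_t(0)=O(t^{-2})$ for $d\ge5$. These bounds of [BBHK] thus hold for ergodic conductances under first moments.

## 4. The local limit theorem

Theorem 1.1 and Theorem 1.2(1) follow from Proposition 3.4 and the next result.

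**Theorem 4.1.** Suppose that (H), (N) and the assumptions of Theorem 1.4 hold. Then the local limit theorem holds.

*Proof.* By Lemma 2.2 and (5), for $t\ge1$,
$$u(t)\le Ct^{-d/2},\qquad\mathcal E(h_t)\le Ct^{-1-d/2}.\tag{11}$$

*Step 1: tightness.* We use Nash's entropy argument [N], which was adapted to graphs in [Ba]. The expected number of jumps up to time $t$ is $J(t)=\int_0^t\sum\bar c\,h_s\,ds$. Hopf's inequality for the environment seen from $X$ gives $J(t)\le Ct$ for $t\ge1$.

Put $m(t)=1+E_0|X_t|\le1+J(t)$ and $H(t)=-\sum\theta h_t\log h_t$. Jensen's inequality and $\theta(B(0,L))\le CL^d$ give
$$\tfrac d2\log t-C\le-\log u(t)\le H(t)\le1+\log\sum_x\theta(x)e^{-|x|/m(t)}\le d\log m(t)+C.$$

The heat equation gives
$$m(2t)-m(t)\le\int_t^{2t}\sum_{\{x,y\}}c(x,y)\,|h_s(x)-h_s(y)|\,ds,$$
$$H(2t)-H(t)\ge\int_t^{2t}\sum_{\{x,y\}}c(x,y)\,(h_s(x)-h_s(y))\log\frac{h_s(x)}{h_s(y)}\,ds.$$
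To justify the second line, first replace $\log h$ by $\log(h+\delta)$. All sums then converge absolutely, because $J(2t)<\infty$ and $h_s\le1/\theta(0)$. Then let $\delta\downarrow0$, using monotone convergence and Fatou's lemma.

For $a,b>0$ we have $(a-b)^2\le(a+b)(a-b)\log(a/b)$. So Cauchy–Schwarz gives
$$m(2t)-m(t)\le J(2t)^{1/2}\,(H(2t)-H(t))^{1/2}.$$
For $\tilde m(t)=m(t)/\sqrt t$ this reads
$$\tilde m(2t)\le\tilde m(t)/\sqrt2+C\big(1+\log_+\tilde m(2t)\big)^{1/2}.$$
Hence $\tilde m$ is bounded on $[1,\infty)$.

*Step 2: convergence in law.* Write $L=\sqrt t$. For fixed $A$ and $\varepsilon$, the set $D=\{|x|\le AL:|\chi(x)|>\varepsilon L\}$ has $o(L^d)$ elements. The ergodic theorem for $\theta\mathbf 1_{\{\theta>n\}}$, with $n\to\infty$, shows that $\theta(D)=o(L^d)$. Therefore
$$P_0[X_t\in D]\le(u(t)\,\theta(D))^{1/2}\to0.$$
With Step 1 and Theorem 1.4, this shows that $X_t/\sqrt t$ converges in law to $\mathcal N(0,\Sigma)$.

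*Step 3: $\sum\theta|h_t-k_t|\to0$.* By tightness it suffices to sum over $B=B(0,AL)$. Fix $K$ and put $g=\min(L^dh_t,K)$. By (11),
$$\sum\theta\,|L^dh_t-g|\le CL^d/K,\qquad\mathcal E(g)\le CL^{d-2}.$$

Cut $B$ into cubes of side $\delta L$. On each cube, let $\bar g$ be the mean of $g\circ\pi$. The $\ell^1$ Poincaré inequality and (6) give
$$\sum_B|g\circ\pi-\bar g|\le C\delta L\Big(\sum_Br\Big)^{1/2}\mathcal E(g)^{1/2}\le C_A\,\delta L^d.$$

Consider the sites $x$ that are joined to $\pi(x)$ by at most $n$ edges, all of conductance at least $1/n$. Their density tends to $1$ as $n\to\infty$. The sum of $|g-g\circ\pi|^2$ over them is at most $C_n\mathcal E(g)$. Since $0\le g\le K$, it follows that $\sum_B|g-g\circ\pi|=o(L^d)$. Consequently, for every $n$,
$$\limsup_{t\to\infty}L^{-d}\sum_B\theta\,|g-\bar g|\le C_A\big(n\delta+K\,\mathbb E[\theta;\theta>n]\big).$$

Given $\varepsilon>0$, choose $K$, then $n$, then $\delta$. For large $t$, the function $h_t-k_t$ is then within $\varepsilon$, in $\ell^1(B,\theta)$, of a function that is constant on each cube. On each cube, the sum of $\theta(h_t-k_t)$ tends to $0$, by Step 2 and the ergodic theorem. Hence $\limsup\sum_B\theta|h_t-k_t|\le2\varepsilon$.

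*Step 4: the return probability.* For $0<\delta\le1$ put $f_{t,\delta}=\frac1{\delta t}\int_t^{(1+\delta)t}h_s\,ds$. Since $f_{t,\delta}\le f_t/\delta$,
$$\delta\,|(f_{t,\delta},h_t-k_t)|\le Kt^{-d/2}\sum\theta|h_t-k_t|+\|(f_t-Kt^{-d/2})_+\|\ \|h_t-k_t\|.$$
By Step 3, (N) and (11), the left side is $o(t^{-d/2})$. By Step 2,
$$t^{d/2}(f_{t,\delta},k_t)\to\frac1\delta\int_2^{2+\delta}k_s(0)\,ds.$$
Now $(f_{t,\delta},h_t)$ lies between $h_{(2+\delta)t}(0)$ and $h_{2t}(0)$. Letting $\delta\to0$ proves (1) at $x=0$.

*Step 5: the remaining statements.* We have
$$\|h_t-k_t\|^2=h_{2t}(0)-2E_0\,k_t(X_t)+\|k_t\|^2.\tag{12}$$
By Step 2 and the ergodic theorem, $E_0k_t(X_t)$ and $\|k_t\|^2$ are both equivalent to $k_{2t}(0)$. So (1) at $x=0$ implies (2).

Finally, $h_{2t}(x)$ is the scalar product of the heat kernels started at $0$ and at $x$. Applying (2) to both gives (1) at $x$. •

## 5. Traps and the optimality of the moment conditions

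**Proof of Theorem 1.2(2).** Let $U$ be uniform on $\{0,\dots,9\}^d$. To the sites $v\in U+10\mathbb Z^d$ attach i.i.d. integrable variables $\xi_v\ge1$. Put $D_v=\{v,v+e_1\}$ and $z_v=v-e_1$.

Give the edge inside $D_v$ the conductance $\xi_v^{1/p}$, the edges leaving $D_v$ the conductance $\xi_v^{-1/q}$, and all other edges the conductance $1$. This environment is stationary and ergodic, with $c\in L^p$ and $1/c\in L^q$. With $A=4d$, the pair $(D_v,z_v)$ is a $t$-trap of mass at least $m$, where
$$m=\xi_v^{1/p}\le t=\xi_v^{1/p+1/q}.$$

We first estimate the Green function. Watch $(S_n)$ on the complement $W$ of the boxes $B(v,2)$. This gives a symmetric chain of bounded range on a fixed connected periodic graph. Its positive transition probabilities are bounded below, because $B(v,2)\setminus D_v$ is connected by edges of conductance $1$.

By Delmotte's Gaussian estimates [Del], $G(x,y)\asymp\langle x-y\rangle^{2-d}$ on $W$. The walk goes from $z_v$ to a nearby point of $W$, and back, with probabilities bounded below. Hence
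$$G(z_v)\ge C^{-1}\langle v\rangle^{2-d},\qquad G(z_v,z_{v'})\le C\langle v-v'\rangle^{2-d}.$$

Consider an environment in which $h_s(0)=O(s^{-d/2})$. For a finite set $V$ of sites sharing the same value of $\xi_v$, Lemma 2.3 and $m\le t$ give
$$\sum_{v\in V}\langle v\rangle^{4-2d}\le\frac{Ct^{2-d/2}}m\,\max_{v\in V}\sum_{v'\in V}\langle v-v'\rangle^{2-d}.\tag{13}$$
It remains to choose the law of $\xi$ so that (13) fails almost surely, whatever $C$.

*The case $\Delta<0$.* For $V=\{v\}$, (13) says that $\xi_v^\lambda\le C\langle v\rangle^d$, where $\lambda=1-d\Delta/4>1$. Choose $\xi$ with $\mathbb E\xi^\lambda=\infty$. By the Borel–Cantelli lemma, $\sup_v\xi_v^\lambda\langle v\rangle^{-d}=\infty$ almost surely.

*The case $d=4$, $p=1$.* We may take $q=\infty$. For $k\ge1$, let $\xi=t_k:=\exp(4^k)$ with probability $2^{-k}/t_k$, and let $\xi=1$ otherwise. Put
$$V_k=\{v:\xi_v=t_k,\ t_k^{0.26}\le|v|\le t_k^{0.3}\}.$$
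With probability tending to $1$, the following hold:

- $\#V_k\le t_k^{0.2}$, by Markov's inequality;
- the points of $V_k$ are at mutual distance at least $t_k^{0.1}$, since the expected number of closer pairs is $O(t_k^{-0.4})$;
- $\sum_{V_k}\langle v\rangle^{-4}\ge C^{-1}2^{-k}t_k^{-1}\log t_k=C^{-1}2^k/t_k$, by Chebyshev's inequality.

Almost surely these events occur together for infinitely many $k$. By the first two, the right side of (13) is then $O(1/t_k)$. This contradicts the third. •

## 6. Independent conductances

We now prove Theorem 1.3. Call an edge *strong* if $c\ge\alpha$ and *weak* otherwise, where $\alpha>0$ is chosen so that weak edges are sufficiently rare. Let $\eta$ be the configuration of strong edges and $\mathcal C$ its infinite cluster. The *holes* are the connected components of $\mathbb Z^d\setminus\mathcal C$. Let $\pi(x)$ be the point of $\mathcal C$ closest to $x$ in the graph distance of $\mathbb Z^d$, with ties broken lexicographically.

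The diameters of the holes have exponential tails [M, BP]. Together with the chemical distance estimates of [AP], this provides a stationary $\eta$-measurable field $\ell\ge2$, with all moments finite, such that:

- the ball $B(x,\ell(x))$ contains the set $H_x$ formed by $x$, its neighbours, the holes containing them, and the outer boundaries of those holes;
- any two points of $H_x\cap\mathcal C$ are joined by a strong path in that ball.

In particular, $\ell(x)=O(\langle x\rangle^\varepsilon)$ almost surely, for every $\varepsilon>0$.

Let $\mathcal E_x(g)$ be the energy of $g$ in $B(x,\ell(x))$. With deterministic constants,
$$|\nabla(g\circ\pi)(x)|^2\le C\ell(x)^d\,\mathcal E_x(g),\qquad\sum_x\ell(x)^{-d-1}\mathcal E_x(g)\le C\mathcal E(g).\tag{14}$$
Also $\theta\ge\alpha$ on $\mathcal C$, and $|x-\pi(x)|\le\ell(x)$. So (H) holds with $r=C_0\ell^{2d+1}$, for a large deterministic $C_0$. Proposition 3.4(a) and Theorem 4.1 prove part (1).

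From now on $d\ge4$. For $x\notin\mathcal C$, let $w(x)<\alpha$ be the largest $w$ such that $x$ is joined to $\mathcal C$ by edges of conductance at least $w$. Put $\tau(x)=\theta(x)/w(x)$, and $\tau=0$ on $\mathcal C$. The next lemma shows that $\tau$ measures the depth of the trap at $x$.

**Lemma 6.1.** If $C_0$ is large enough, the following hold.

(a) For all $g$ and $T>0$, $\sum_{x:\,\tau(x)r(x)\le T}\theta(x)\,|g(x)-g(\pi(x))|^2\le T\,\mathcal E(g)$.

(b) For $x\notin\mathcal C$, $P_x[X\text{ hits }\mathcal C\text{ by time }2t]\le t\,r(x)/\tau(x)$.

(c) For measurable $\varphi\ge0$, $\mathbb E[\varphi(w(x))\mathbf 1_{\{\tau(x)>2d\}}\mid\eta]\le C\ell(x)^{dN}\,\mathbb E\varphi(\zeta)$, with $C$ deterministic.

*Proof.* An optimal path from $x$ to $\mathcal C$, followed by a strong path to $\pi(x)$, gives
$$|g(x)-g(\pi(x))|^2\le C\ell(x)^d\,\mathcal E_x(g)/w(x).$$
With (14), this proves (a).

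Let $K_x$ be the set of sites joined to $x$ by edges of conductance larger than $w(x)$. It lies in the hole of $x$. The largest conductance of an edge leaving it is exactly $w(x)$.

Under the invariant measure $\sum_y\theta(y)P_y$, the expected number of exits from $K_x$ by time $2t$ is at most $Ct\ell(x)^dw(x)$. Dividing by $\theta(x)$ proves (b).

At least $2d$ edges leave $K_x$. If $\theta=\bar c$ and $\tau(x)>2d$, then $K_x$ contains two neighbouring sites, so at least $4d-2$ edges leave it. At either speed, $w(x)$ is therefore the maximum of some $N$ weak conductances in $B(x,\ell(x))$. Given $\eta$, each such maximum has the law of $\zeta$ conditioned on $\zeta<\alpha$. Summing over the choices of these edges proves (c). •

**Proof of the sufficient conditions and of the upper bound in (4).** Fix $\varepsilon\in(0,1)$ and put $g=(f_t-Kt^{-d/2})_+$. By Theorem 1.4, $f_t\le C\langle x\rangle^{2-d}/t$. So $g$ is supported in $B(0,\delta\sqrt t)$, where $\delta=CK^{-1/(d-2)}$. For large $t$, $\nabla(g\circ\pi)$ is supported in $B=B(0,2\delta\sqrt t)$.

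The Sobolev inequality of $\mathbb Z^d$, Hölder's inequality and the ergodic theorem give
$$\sum(g\circ\pi)^2\le C\|\nabla(g\circ\pi)\|_{\ell^{2d/(d+2)}}^2\le C\Big(\sum_Br^{d/2}\Big)^{2/d}\mathcal E(g)\le C\delta^2t\,\mathcal E(g).$$
Take $K$ large. Use $\theta\le2d$, $\mathcal E(g)\le u(t)/t$, and Lemma 6.1(a) with $T=\varepsilon t$. For large $t$ we obtain
$$\|g\|^2\le3\varepsilon u(t)+\Theta_t,\qquad\Theta_t=\sum_{|x|\le\sqrt t,\ \tau(x)r(x)>\varepsilon t}\theta(x)f_t(x)^2.\tag{15}$$
For large $t$, every site in this sum has $\tau(x)>2d$. Each fixed site eventually leaves the sum.

*The case $d\ge5$.* Let $0<b\le(d-4)/2$, and suppose that $\mathbb E\zeta^{-bd/(2d-4)}<\infty$. Put $Z=(r/w)^b\mathbf 1_{\{\tau>2d\}}$. Since $2d-4>d$, Lemma 6.1(c) gives
$$\sum_x\mathbb E\min\{1,Z(x)\langle x\rangle^{4-2d}\}\le C\,\mathbb EZ^{d/(2d-4)}<\infty.$$
Hence $\sum_xZ(x)\langle x\rangle^{4-2d}$ converges almost surely. It follows that
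$$\Theta_t\le C_\varepsilon\,t^{-2-b}\sum_{\tau(x)r(x)>\varepsilon t}Z(x)\langle x\rangle^{4-2d}=o(t^{-2-b}).$$

For $b=(d-4)/2$, the assumption is $\mathbb E\zeta^{-q_d}<\infty$. Then (15) gives (N), and Theorem 4.1 applies. For smaller $b$, Lemma 2.2 gives $u(t)=O(t^{-2-b})$. In the setting of (4) the assumption holds whenever $b<2(d-2)N\gamma/d$, which proves the upper bound.

*The case $d=4$.* If the origin is not in the hole of $x$, the walk from $x$ hits the boundary of that hole no later than the origin. By reversibility, the Markov property and Lemma 6.1(b),
$$f_t(x)\le Ct^{-1}\langle x\rangle^{-2}\min\{1,\,t\,r(x)/\tau(x)\}.$$
Put $\psi(a)=\min(a,1/a)$. Since $\tau=\theta/w$ and $\theta\le2d$,
$$\theta\,\mathbf 1_{\{\tau r>\varepsilon t\}}\min\{1,tr/\tau\}\le\varepsilon^{-1}r\,\theta\,\psi(\tau/t)\le C_\varepsilon\,r\,\psi(tw).$$
So for $2^{k-1}\le t\le2^k$ and $k$ large, $t^2\Theta_t\le C_\varepsilon W_k$, where
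$$W_k=\sum_{|x|\le2^k}Z_k(x)\langle x\rangle^{-4},\qquad Z_k=r\,\psi(2^kw)\mathbf 1_{\{\tau>2d\}}.$$

The condition in part (2) gives
$$\mathbb E\psi(2^k\zeta)\le2\sum_{j\ge1}2^{-|j-k|}\,\mathbb P[2^{-j}<\zeta\le2^{1-j}]=o(1/k).$$
By the ergodic theorem, $\sum_{|x|\le2^k}r(x)\ell(x)^{dN}\langle x\rangle^{-4}=O(k)$. Lemma 6.1(c) therefore gives $\mathbb E[W_k\mid\eta]\to0$.

Given $\eta$, the conductances are independent, and $Z_k(x)$ depends only on those in $B(x,\ell(x))$. Moreover $\sum_kZ_k\le4r$. Hence
$$\sum_k\operatorname{Var}(W_k\mid\eta)\le4\sum_{|x-y|\le\ell(x)+\ell(y)}r(x)r(y)\langle x\rangle^{-4}\langle y\rangle^{-4}.$$
The right side has finite expectation, because $\ell$ has all moments. Thus $W_k\to0$ almost surely. Now (15) gives (N), and Theorem 4.1 applies. •

**Proof of the necessary conditions and of the lower bound in (4).** We may assume that weak edges have positive probability. Put $D_v=\{v,v+e_1\}$ at constant speed and $D_v=\{v\}$ at variable speed. Let $\mathcal T$ be the set of sites $v$ such that:

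- the edge inside $D_v$, if there is one, is strong;
- the $N$ edges leaving $D_v$ are weak;
- their outer endpoints $z$ lie in $\mathcal C$ and satisfy $\rho(z)\le R$.

This set is stationary and $\eta$-measurable. For large $R$ it has positive density.

For $v\in\mathcal T$, let $\zeta_v$ be the largest conductance of an edge leaving $D_v$, and let $z_v$ be the outer endpoint of such an edge. Distinct sites of $\mathcal T$ involve disjoint sets of edges. So, given $\eta$, the $\zeta_v$ are independent copies of $\zeta$ conditioned on $\zeta<\alpha$.

If $1/2\le t\zeta_v\le2$, then $(D_v,z_v)$ is a $t$-trap with $A=8d/\alpha$ and mass at least $\alpha$. For a finite set $V$ of such sites, Lemma 2.3, Theorem 1.4 and (7) give
$$\sum_{v\in V}\langle v\rangle^{4-2d}\le Ct^2\sum_{v\in V}\sum_{D_v}\theta h_t^2+C\,\#V\int_{2t}^\infty h_s(0)\,ds.\tag{16}$$

*Part (3).* Suppose that $h_s(0)=O(s^{-d/2})$. Taking $V=\{v\}$ and $t=1/\zeta_v$ in (16) gives $\zeta_v^{-q_d}\le C\langle v\rangle^d$ for all $v\in\mathcal T$. If $\mathbb E\zeta^{-q_d}=\infty$, this has probability zero, by the Borel–Cantelli lemma applied conditionally on $\eta$.

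*Part (4).* Put $b=2(d-2)N\gamma/d$. If $b>(d-4)/2$, part (3) gives the exponent $d/2$. Otherwise, fix a small $\varepsilon>0$.

By the Borel–Cantelli lemma, for every large dyadic $t$ there is $v\in\mathcal T$ with $1/2\le t\zeta_v\le2$ and $\langle v\rangle^d\le t^{N\gamma+\varepsilon}$. Inequality (16) and the upper bound already proved give
$$t^{-b-2\varepsilon}\le Ct^2u(t)+Ct^{-1-b+\varepsilon}.$$
The last term is negligible, so $u(t)\ge C^{-1}t^{-2-b-2\varepsilon}$. Monotonicity extends this to all large $t$.

*Part (2).* Suppose that the local limit theorem holds. Take
$$V=\{v\in\mathcal T:\ t^{1/16}\le|v|\le t^{1/8},\ 1<t\zeta_v\le2\}.$$
By (2), the first term on the right of (16) tends to $0$. The second is $O(t^{-1/2})$. So $\sum_V\langle v\rangle^{-4}\to0$ almost surely.

Given $\eta$, this sum has variance $O(t^{-1/4})$. For large $t$, its conditional mean is at least
$$C^{-1}\,\mathbb P[1/t<\zeta\le2/t]\,\log t.$$
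This quantity must therefore tend to $0$, which is the stated condition. •
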